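\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{result}{Result}[subsection]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sc}{\mathcal S}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
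\newcommand{\nil}{\mathrm{nil}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\proofend}{\hfill$\Box$\medskip}

\begin{document}
\title{Equivariant extension of generalized Schwartz functions on Nash manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aizenbud and Gourevitch proved that a generalized Schwartz function on an open subset of a Nash manifold extends to the whole manifold. We strengthen this theorem for an arbitrary action of a Nash group $G$. We show that $G$-finite generalized Schwartz sections always have $G$-finite extensions if and only if $G$ is amenable. In that case the extension needs at most $\dim G/K$ additional logarithms, where $K$ is a maximal compact subgroup, and this bound is attained. For reductive $G$ we deduce that eigenvectors of the center of the enveloping algebra extend to generalized eigenvectors, with a bound that depends only on $G$. We assume neither holonomicity nor finiteness of the number of orbits.
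\end{abstract}

\tableofcontents

\section{Introduction}

Let $\R_{>0}$ act on $\R$ by dilations, and consider the homogeneous function $|x|^{-1}$ on $\R\setminus\{0\}$. It has many extensions to a generalized Schwartz function on $\R$, and none of them is homogeneous. However, its finite part $f$ satisfies
$$f(ax)=a^{-1}\bigl(f(x)+2\log a\cdot\delta(x)\bigr).$$
So the dilates of $f$ span a space of dimension two, and the price of the extension is one logarithm.

Now let $M$ be a Nash manifold and $U\subset M$ an open semi-algebraic subset. The main theorem of Aizenbud and Gourevitch \cite{AG} identifies the Schwartz space $\Sc(U)$ with the closed subspace of $\Sc(M)$ of functions that are flat outside $U$. Its dual form, for the sake of which it was proved, is that the restriction $\G(M)\to\G(U)$ of generalized Schwartz functions is onto.

In representation theory one applies this theorem in the presence of a group action, and the theorem gives no control over the action on the extension. Our purpose is to obtain such control for all Nash actions.

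\subsection{Main results}

Let a Nash group $G$ act on a Nash manifold $M$. Let $U\subset M$ be an invariant open semi-algebraic subset. Let $E$ be an equivariant Nash bundle, possibly twisted by a character of $G$ and by complex powers of Nash line bundles (definition \ref{twisted}). A vector in a representation of $G$ is \textbf{$G$-finite} if its translates span a finite-dimensional space. The group $G$ is \textbf{amenable} if the semisimple Lie algebra $\fg/\rad\fg$ is of compact type. Solvable groups and minimal parabolic subgroups of reductive groups are examples. We put $d(G):=\dim G/K$, where $K$ is a maximal compact subgroup.

\begin{result}\label{R1}
If $G$ is amenable, then every $G$-finite element of $\G(U,E)$ extends to a $G$-finite element of $\G(M,E)$. If $G$ is not amenable, then this fails for some $M$, $U$ and $E$ (see theorems \ref{amen} and \ref{converse}).
\end{result}

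In terms of Schwartz sections, the first assertion says the following. Every continuous equivariant map from $\Sc(U,E)$ to a finite-dimensional representation $W$ extends to such a map from $\Sc(M,E)$ to a finite-dimensional representation $W'\supset W$. For the trivial group this is the closed embedding of \cite{AG}.

An amenable Nash group has the form $K\ltimes(A\ltimes N)$, with $A\cong\R_{>0}^r$ and $N$ unipotent. If $\xi$ is $G$-finite, then $a\mapsto a\xi$ is a sum of characters of $A$ multiplied by polynomials in $\log a$. We call the maximal degree of these polynomials the \textbf{logarithmic degree} of $\xi$.

\begin{result}\label{R2}
For amenable $G$, the extension can be chosen so that the logarithmic degree grows by at most $d(G)$. For every $d$ there is an example with $d(G)=d$ in which it has to grow by $d$ (see theorem \ref{amen} and example \ref{extorus}).
\end{result}

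For a general group one has to replace finite-dimensional representations by principal series, that is, by representations induced from finite-dimensional representations of a minimal parabolic subgroup.

\begin{result}\label{R3}
Let $G$ be any Nash group and $\pi$ a quotient of a principal series representation. For every continuous equivariant map $\pi\to\G(U,E)$ there are a principal series representation $\pi'$ and a surjection $\pi'\to\pi$ such that the composition $\pi'\to\G(U,E)$ lifts to a continuous equivariant map $\pi'\to\G(M,E)$ (see theorem \ref{series}).
\end{result}

If $G$ is connected and reductive, this applies to every Casselman--Wallach representation $\pi$. In that case we also treat sections that are finite only under the center $\cZ(\fg)$ of the complex enveloping algebra $\cU(\fg)$.

\begin{result}\label{R4}
Let $G$ be connected and reductive, let $w$ be the order of the Weyl group of $\fg_\C$, and let $\fm\subset\cZ(\fg)$ be a maximal ideal. Every element of $\G(U,E)$ killed by $\fm^l$ extends to an element of $\G(M,E)$ killed by $\fm^{\,w^3l+w\,d(G)}$ (see theorem \ref{center}).
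\end{result}

In all these results, if the given sections are supported in a closed invariant semi-algebraic subset of $M$, then the extensions can be chosen with support in the same subset.

\subsection{An application to devissage}

One usually proves that $M$ carries no equivariant generalized sections by checking this on every stratum of an invariant stratification. Our results give a converse in two cases. Let $X\subset M$ be invariant, locally closed and semi-algebraic. Let $\xi\ne0$ be a generalized Schwartz section on $M\setminus(\overline X\setminus X)$ supported in $X$.
\begin{enumerate}
\item If $G$ is connected and nilpotent and $\xi$ transforms by a character $\chi$, then so does some non-zero element of $\G(M,E)$ supported in $\overline X$. Indeed, the finite-dimensional representation generated by a $G$-finite extension of $\xi$ has a non-zero generalized $\chi$-eigenspace, and hence a $\chi$-eigenvector.
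\item If $G$ is connected and reductive and $\fm\xi=0$, then $\fm$ kills some non-zero element of $\G(M,E)$ supported in $\overline X$. Indeed, if $\bar\xi$ is the extension from result \ref{R4}, we can take such an element in the last non-zero space $\fm^j\bar\xi$.
\end{enumerate}

\subsection{Summary}

Section \ref{prelim} contains preliminaries. In section \ref{onepar} we study a one-parameter subgroup which is either everywhere transversal or everywhere tangent to the orbits of a normal subgroup. Section \ref{expo} treats the groups $A\ltimes N$ and is the core of the paper. There we extend across the set of all orbits of a given dimension in one step, at the price of one logarithm. In section \ref{general} we pass to arbitrary groups and give the examples. Three auxiliary statements are proved in the appendix.

\subsection{Remarks}

\begin{remark}\rm
The affine theory of Schwartz functions goes back to du Cloux \cite{dCl}. The theorem of \cite{AG} was carried over to singular varieties by Elazar and Shaviv \cite{ES} and by Elazar \cite{El}, and to polynomially bounded o-minimal structures by Shaviv \cite{Sha}. These versions of the theorem involve no group action.
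\end{remark}

\begin{remark}\rm
For dilations of $\R^n\setminus\{0\}$, results \ref{R1} and \ref{R2} are classical, see \cite[\S3.2]{Ho}. Extension across a point under more general equations is studied in \cite{BW}. Two earlier works are closest to ours.

Gourevitch, Sahi and Sayag \cite{GSS} extend \emph{holonomic} equivariant distributions across the zero set of a semi-invariant polynomial, by Bernstein's analytic continuation. They apply this to algebraic groups that are compact modulo a solvable group. A $p$-adic counterpart is due to Hong and Sun \cite{HS}.

Xiao \cite{Xi} recently proved an extension theorem for generalized $\fn$-invariant tempered distributions on \emph{real flag varieties}. Related results on Bruhat filtrations are in \cite{CHM} and \cite{Abe}. The paper \cite{Xi} allows bundles whose fibers are Casselman--Wallach representations. Our bundles have finite rank, but the manifold, the action and the invariant open set are arbitrary.
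\end{remark}

\begin{remark}\rm
We use the theorem of \cite{AG}, and the filtration by transversal derivatives constructed there, as inputs. The plan of showing that a space of generalized functions is acyclic for a functor of finite vectors is in the spirit of Franke's work on automorphic forms \cite{Fr}.
\end{remark}

\begin{remark}\rm
In result \ref{R2} one cannot replace $d(G)=\dim AN$ by $\dim A$ (example \ref{exaxb}), and there is no uniform bound on the dimension of the representation generated by the extension (example \ref{exunip}). We do not determine the best constant for each individual group. We do not claim that the exponent in result \ref{R4} is optimal.
\end{remark}

\section{Nash groups and their actions}\label{prelim}

Nash manifolds are Hausdorff. Their subsets are semi-algebraic, except for the small neighborhoods used in local arguments. Sections are complex valued. We denote Lie algebras by gothic letters, and the stabilizer of a point $x$ in a group $H$ by $H_x$.

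\subsection{Exponential and amenable groups}

A Nash group is \textbf{exponential} if it has the form $S=A\ltimes N$, with $A$ Nash isomorphic to $\R_{>0}^r$ and $N$ unipotent. We call $v\in\fa$ \textbf{rational} if $\tau\mapsto\exp((\log\tau)v)$ is a Nash map on $\R_{>0}$. We will use the following standard facts, see \cite{Sun}.
\begin{itemize}
\item The rational vectors form a $\Q$-structure on $\fa$. Nash subgroups of $A$ correspond to rational subspaces.
\item In a Nash representation, $N$ acts by unipotent operators, and rational vectors act diagonalizably with rational eigenvalues.
\item A Nash subgroup $H\subset S$ is exponential, in particular connected. It is the semidirect product of $H\cap N$ and an $N$-conjugate of the image of $H$ in $A$.
\end{itemize}

\begin{proposition}\label{structure}
An amenable Nash group $G$ has a normal exponential Nash subgroup $S$ such that $G=K\ltimes S$ for a maximal compact subgroup $K$. In particular, $\dim S=d(G)$.
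\end{proposition}
The proof is given in subsection \ref{appstructure}.

Let $V$ be a sum of finite-dimensional continuous representations of $S$. For $v\in\fa$, denote by $\nu(v)$ the nilpotent part of the action of $v$ on $V$. It is linear in $v$ and commutes with equivariant maps. It also commutes with $S$, since $\operatorname{ad}v$ is semisimple on $\fs$. The logarithmic degree of $\xi\in V$ is the least $k\ge0$ such that all products of $k+1$ operators $\nu(v)$ kill $\xi$. It does not depend on the choice of $A$, because all choices are conjugate under $N$.

\subsection{Generalized Schwartz sections}

\begin{definition}\label{twisted}
Let $G$ act on $M$. A \textbf{twisted Nash bundle} on $M$ is an equivariant bundle
$$E=E_0\otimes|\Lambda_1|^{s_1}\otimes\dots\otimes|\Lambda_k|^{s_k}\otimes\chi .$$
Here $E_0$ is the complexification of an equivariant Nash bundle, the $\Lambda_i$ are equivariant Nash line bundles, $s_i\in\C$, and $\chi:G\to\C^\times$ is a continuous character.
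\end{definition}

From now on $E$ denotes such a bundle and $\chi$ its character. The bundle $E$ has tempered transition functions on a finite cover. Hence the definitions and the local results of \cite{AG} apply to it. In particular we have the Fr\'echet space $\Sc(M,E)$ and the space $\G(M,E)=\Sc(M,\widetilde E)^*$, where $\widetilde E=E^*\otimes D_M$ and $D_M$ is the bundle of densities. The spaces $\G(U,E)$ form a sheaf for finite covers and are modules over Nash functions.

Compactly supported sections are dense in $\Sc(M,\widetilde E)$. So the elements of $\G(M,E)$ are ordinary generalized sections, of finite order, and identities between them can be checked near each point. The action of $G$ on $\Sc(M,E)$ is smooth, because $\alpha(g)(g\phi)(x)$ is Schwartz on $G\times M$ for $\alpha\in C_c^\infty(G)$ and $\phi\in\Sc(M,E)$. Therefore, for connected $G$, a finite-dimensional $\fg$-stable subspace of $\G(M,E)$ is $G$-stable.

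\begin{theorem}[{\cite[5.4.3, 5.4.4, 5.5.4]{AG}}]\label{AGthm}
$ $
\begin{enumerate}
\item For open $U\subset M$, the restriction $\G(M,E)\to\G(U,E)$ is onto.
\item Let $Y\subset M$ be a closed Nash submanifold with normal bundle $N_Y^M$. The space of elements of $\G(M,E)$ supported in $Y$ has a canonical increasing filtration with factors
$$\G\bigl(Y,E|_Y\otimes\Sym^i(N_Y^M)\otimes D_M^*|_Y\otimes D_Y\bigr),\qquad i\ge0.$$
\end{enumerate}
\end{theorem}

This is the filtration by transversal order. It is exhaustive, since generalized Schwartz sections have finite order.

\begin{notation}
Let $X\subset M$ be locally closed, and let $\Omega$ be an open set in which $X$ is closed. We denote by $\G_X$ the space of elements of $\G(\Omega,E)$ supported in $X$.
\end{notation}

By the sheaf property, $\G_X$ does not depend on $\Omega$. We usually take $\Omega=M\setminus(\overline X\setminus X)$, which is invariant if $X$ is. For $Z$ closed in $X$, theorem \ref{AGthm} gives an exact sequence
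\begin{equation}\label{ses}
0\to\G_Z\to\G_X\to\G_{X\setminus Z}\to0 .
\end{equation}

\subsection{Devissage}

Let an exponential group $S$ act on $M$, and let $X\subset M$ be invariant and locally closed. By a \textbf{stratification} of $X$ we mean a partition into connected invariant Nash submanifolds $Y_1,\dots,Y_p$ such that each $Y_1\cup\dots\cup Y_i$ is closed in $X$.

\begin{lemma}\label{strat}
Every finite partition of $X$ into invariant subsets is refined by a stratification. Suppose in addition that a normal Nash subgroup $S'\subset S$ is given. Then we can arrange that every stratum all of whose stabilizers lie in $S'$ has an equivariant Nash map to $S/S'$.
\end{lemma}
\emph{Proof.} We may assume that $X^\circ:=\{x\in X\mid S_x\subset S'\}$ is a union of parts. Choose a semi-algebraic set $\Sigma$ of representatives of the orbits in $X^\circ$. The formula $t(g\sigma):=gS'$, for $\sigma\in\Sigma$, defines an equivariant semi-algebraic map on $X^\circ$.

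There is a Nash submanifold $X'$, open in $X$ and with $\dim(X\setminus X')<\dim X$, such that each of its components lies in one part and $t$ is Nash on $X'\cap X^\circ$. The set $SX'$ has the same properties. Its components are invariant, since $S$ is connected. We take them as strata and apply induction on the dimension to $X\setminus SX'$. \proofend

The next lemma follows at once from \eqref{ses} and theorem \ref{AGthm}.

\begin{lemma}\label{devissage}
Fix a stratification of $X$. Let $\mathcal C$ be a class of $\fs$-modules closed under extensions and increasing unions. Suppose that $\mathcal C$ contains $\G(Y,E|_Y\otimes F)$ for every stratum $Y$ and every equivariant Nash bundle $F$ on $Y$. Then $\G_X\in\mathcal C$.
\end{lemma}

\section{One-parameter subgroups}\label{onepar}

In this section $H=L\ltimes H'$ is an exponential group, $H'$ is a normal Nash subgroup, and $L=\exp(\R v)$ is a Nash subgroup of one of two types. It is \textbf{additive} if $\tau\mapsto\exp(\tau v)$ is a Nash isomorphism $\R\to L$, and \textbf{multiplicative} if $\tau\mapsto\exp((\log\tau)v)$ is a Nash isomorphism $\R_{>0}\to L$. The group $H$ acts on a Nash manifold $Y$ with a twisted Nash bundle $E$.

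\subsection{The transversal case}

\begin{lemma}\label{transversal}
Suppose that there is an equivariant Nash map $t:Y\to H/H'=L$. Then $v$ is surjective on $\G(Y,E)^{H'}$.
\end{lemma}
\emph{Proof.} Write $t=\exp(sv)$, so that $s$ is an $H'$-invariant function. Put $Y_0:=t^{-1}(1)$ and $\lambda:=d\chi(v)$. The action identifies $Y$ with $L\times Y_0$, and identifies equivariant Nash bundles with pullbacks from $Y_0$. In the coordinates $(s,y)$, the operator $\exp(\tau v)$ on $\G(Y,E)$ is the transpose of $\phi(s,y)\mapsto e^{\lambda\tau}\phi(s+\tau,y)$. So $v$ is the transpose of $\lambda+\partial_s$.

Let $\theta(s)$ be a smooth function equal to $0$ for $s\le-1$ and to $1$ for $s\ge1$. If $L$ is additive and $\operatorname{Re}\lambda\ne0$, take instead $\theta\equiv1$ for $\operatorname{Re}\lambda<0$ and $\theta\equiv0$ for $\operatorname{Re}\lambda>0$. For $\phi\in\Sc(Y,\widetilde E)$ put
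$$T\phi:=-\theta(s)\int_0^\infty e^{\lambda\tau}\phi(s+\tau,y)\,d\tau+(1-\theta(s))\int_{-\infty}^0e^{\lambda\tau}\phi(s+\tau,y)\,d\tau .$$
As a function of $s$ with values in Schwartz sections on $Y_0$, the section $\phi$ decays with all its derivatives. The decay is faster than any power of $|s|$ in the additive case, and faster than any exponential in the multiplicative case. Hence the integrals, with their cutoffs, converge in $\Sc(Y,\widetilde E)$, and $T$ is continuous. Also, $T(\lambda+\partial_s)\phi=\phi$. Thus $vT^*\xi=\xi$, where
$$T^*\xi=-\int_0^\infty\exp(\tau v)(\theta\xi)\,d\tau+\int_{-\infty}^0\exp(\tau v)((1-\theta)\xi)\,d\tau .$$
Since $\theta$ is $H'$-invariant and $L$ normalizes $H'$, the operator $T^*$ preserves $H'$-invariants. \proofend

\subsection{The tangent case}

\begin{lemma}\label{tangent}
Suppose that $H'$ is unipotent, that $Y$ is connected, and that all $H$-orbits and $H'$-orbits in $Y$ have the same dimension. Put $V:=\G(Y,E)^{H'}$.
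\begin{enumerate}
\item If $d\chi|_{\fh'_y}\ne0$ for all $y$, then $V=0$.
\item If $d\chi|_{\fh'_y}=0$ for all $y$ and $L$ is multiplicative, then some non-zero polynomial in $v$ kills $V$.
\item Suppose that $d\chi|_{\fh'_y}=0$ for all $y$ and $L$ is additive. If $d\chi|_{\fh_y}=0$ for all $y$, then $v$ is nilpotent on $V$. If $d\chi|_{\fh_y}\ne0$ for all $y$, then $v$ is invertible on $V$.
\end{enumerate}
\end{lemma}
\emph{Proof.} The spaces $\fh_y$ and $\fh'_y$ form smooth vector bundles over $Y$. Let $w(y)=\sum a_i(y)u_i$ be a local smooth section of the first one, where the $u_i$ form a basis of $\fh$. The differential operator $\sum a_iu_i$ on sections of $E$ has zero principal symbol. So it is an endomorphism of $E$, and its value at $y$ is the action of $w(y)$ on $E_y$. Note also that $u\in\fh'_y$ acts on $E_y$ as $d\chi(u)$ plus a nilpotent operator.

(1) Choose locally $w(y)\in\fh'_y$ with $d\chi(w(y))\ne0$. The corresponding endomorphism is invertible and kills $V$.

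In the other two cases, choose locally a smooth section $w(y)\in\fh_y\cap(v+\fh')$, and let $B$ be the corresponding endomorphism. Then, locally, $v\xi=B\xi$ for all $\xi\in V$.

(2) The algebra $\fh_y$ is solvable and $\fh'_y$ acts nilpotently on $E_y$. So the characteristic polynomial of $B(y)$ does not depend on the choice of $w(y)$. At a given point we may take $w(y)$ conjugate to $v$. Hence the eigenvalues of $B(y)$ lie in the countable set $d\chi(v)+\Q+\sum\Q s_i$. Since $Y$ is connected, the characteristic polynomial is a polynomial $q$ independent of $y$. Since $v$ preserves $V$, we get $q(v)\xi=q(B)\xi=0$.

(3) Here $H$ is unipotent. The function $c(y):=d\chi(w(y))$ does not depend on the choice of $w(y)$. It is therefore a globally defined, $H$-invariant, complex valued Nash function, and $B-c$ is nilpotent. Multiplication by $c$ preserves $V$ and commutes with $v$. So $(v-c)^e\xi=(B-c)^e\xi=0$, where $e$ is the rank of $E$. In the first case $c=0$. In the second case $c^{-1}$ is also an invariant Nash function, so $v$ is invertible. \proofend

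\section{Extension for exponential groups}\label{expo}

In this section $S=A\ltimes N$ is an exponential group acting on $M$. The letters $X$ and $Z$ denote invariant locally closed subsets.

\begin{theorem}\label{expthm}
Let $Z$ be closed in $X$. Every $S$-finite $\xi\in\G_{X\setminus Z}$ of logarithmic degree $k$ has an $S$-finite extension $\bar\xi\in\G_X$ of logarithmic degree at most $k+\dim S$. Moreover, $\bar\xi$ can be chosen so that every character of $\fn$ occurring in $\cU(\fs)\bar\xi$ occurs in $\cU(\fs)\xi$.
\end{theorem}

The proof is completed in subsection \ref{proofexp}.

\subsection{Unipotent groups}

For an $\fn$-module $V$, let $V^{\nil}$ be the space of vectors killed by a power of the augmentation ideal of $\cU(\fn)$. If $V$ is an $\fs$-module, then $V^{\nil}$ is a submodule.

Let $Q_m$ be the quotient of $\cU(\fn)$ by the $m$-th power of this ideal. It is a complexified Nash representation of $N$. If $L$ is a Nash group acting on $N$ by automorphisms, then $Q_m$ is a representation of $L\ltimes N$ in which $L$ fixes $1$. So, when $L\ltimes N$ acts on $Y$ and $E$, evaluation at $1$ gives an $L$-equivariant identification
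\begin{equation}\label{nilinv}
\G(Y,E)^{\nil}=\bigcup_m\G(Y,E\otimes Q_m^*)^N .
\end{equation}

Fix normal Nash subgroups $1=N_0\subset N_1\subset\dots\subset N_n=N$ with $\dim N_j=j$, and vectors $v_j\in\fn_j\setminus\fn_{j-1}$. Let $V_j$ be the space of vectors in $V$ killed by a power of the augmentation ideal of $\cU(\fn_j)$. Thus $V_0=V$ and $V_n=V^{\nil}$. We have
$$V_j=\{\xi\in V_{j-1}\mid v_j^k\xi=0\text{ for some }k\}.$$
Indeed, such a vector $\xi$ generates a finite-dimensional $\fn_j$-module on which $\fn_{j-1}$ and $v_j$ act nilpotently, and Lie's theorem applies.

\begin{definition}
An $\fn$-module $V$ is \textbf{acyclic} if $v_j$ is surjective on $V_{j-1}/V_j$ for every $j$.
\end{definition}

\begin{lemma}\label{acyc}
Let $0\to V'\to V\to V''\to0$ be exact, with $V'$ acyclic. Then $0\to V'_j\to V_j\to V''_j\to0$ is exact for every $j$. The class of acyclic modules is closed under extensions and increasing unions.
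\end{lemma}
\emph{Proof.} We prove surjectivity by induction on $j$. An element of $V''_j$ has a lift $\xi\in V_{j-1}$, and $v_j^k\xi\in V'_{j-1}$ for some $k$. Choose $\eta\in V'_{j-1}$ with $v_j^k(\xi-\eta)\in V'_j$. Then $\xi-\eta$ is a lift that lies in $V_j$.

It follows that the quotients $V_{j-1}/V_j$ also form short exact sequences. This gives the assertion on extensions. The assertion on unions is clear. \proofend

\begin{proposition}\label{unip}
For any action of a unipotent group $N$ and any invariant locally closed set $X$, the module $\G_X$ is acyclic.
\end{proposition}
\emph{Proof.} We use induction on $n$. Put $N':=N_{n-1}$. By lemma \ref{strat} we can stratify $X$ so that the following data are constant on each stratum: the dimensions of $\fn_y$ and $\fn'_y$, and the vanishing or non-vanishing of $d\chi$ on each of these two spaces. We also require that the strata with $\fn_y=\fn'_y$ have equivariant Nash maps to $N/N'$.

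By lemmas \ref{devissage} and \ref{acyc}, it is enough to prove that $V=\G(Y,E|_Y\otimes F)$ is acyclic for every stratum $Y$ and equivariant Nash bundle $F$. The conditions with $j<n$ hold by the induction hypothesis. By \eqref{nilinv}, applied to $N=\exp(\R v_n)\ltimes N'$, the space $V_{n-1}$ is a union of spaces $\G(Y,E')^{N'}$, where all the bundles $E'$ have the character $\chi$.

If $\fn_y=\fn'_y$ on $Y$, then $v_n$ is surjective on all these spaces by lemma \ref{transversal}. Otherwise lemma \ref{tangent} shows that $v_n$ is nilpotent on all of them or invertible on all of them. In every case $v_n$ is surjective on $V_{n-1}/V_n$. \proofend

\subsection{Semisimplicity along orbits of constant dimension}

Denote by $\fb(x)$ the image of $\fs_x$ in $\fs/\fn=\fa$. It is a rational subspace, and it is constant on orbits. The map $x\mapsto\fb(x)$ is semi-algebraic with countable image, so it takes finitely many values.

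\begin{proposition}\label{slice}
Suppose that all orbits in $X$ have the same dimension. Let $\fb\subset\fa$ be a rational subspace and put $X_\fb:=\{x\in X\mid\fb\subset\fb(x)\}$. Then
\begin{enumerate}
\item $X_\fb$ is open in $X$;
\item for $v\in\fb$, the operator $\nu(v)$ kills all $S$-finite vectors of $\G_{X_\fb}$.
\end{enumerate}
\end{proposition}
\emph{Proof.} Let $v\in\fb$ be rational and let $X^v$ be the set of zeros of the vector field $v$ in $X$. By the structure of Nash subgroups of $S$,
\begin{equation}\label{fixed}
\{x\in X\mid v\in\fb(x)\}=SX^v .
\end{equation}
Let $x\in X^v$. By lemma \ref{linear} there are coordinates centered at $x$ in which $v$ is linear and diagonal, and a local frame of $E$ consisting of eigenvectors of $v$. The tangent space $T_x(Sx)$ is $v$-stable. Let $T$ be a small neighborhood of $x$ in a $v$-stable linear complement to it. Then $v$ is tangent to $T$, and the action map $a:S\times T\to M$ is a submersion.

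For $y\in X\cap T$, the spaces $T_y(Sy)$ and $T_yT$ span $T_yM$ and have complementary dimensions. The vector $v(y)$ lies in both, so it is zero. Thus
\begin{equation}\label{inslice}
X\cap T\subset X^v .
\end{equation}
Hence $SX^v$ contains the neighborhood $X\cap a(S\times T)$ of $x$ in $X$. So the set \eqref{fixed} is open. Intersecting these sets over a rational basis of $\fb$, we get (1).

To prove (2), we replace $X$ by $X_\fb$. Let $W\subset\G_X$ be a finite-dimensional subrepresentation. Pull back $\xi\in W$ by $a$, and identify $E_{gy}$ with $E_y$ by the action. We get a generalized section $\tilde\xi(g,y)$ on $S\times T$. The map $\xi\mapsto\tilde\xi$ is equivariant for left translations on $S$. Since $W$ is finite-dimensional, and generalized sections invariant under these translations do not depend on $g$, we have
$$\tilde\xi(g,\cdot)=\rho(g^{-1}\xi)$$
for a linear map $\rho:W\to C^{-\infty}(T,E|_T)$. The map $\rho$ commutes with $v$, because $a(g\exp(\tau v),\exp(-\tau v)y)=a(g,y)$.

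By \eqref{inslice}, the sections $\rho(\xi)$ are supported in the zero set of $v$. Choose linear eigencoordinates $(y',y'')$ on $T$, where $y'$ are those of weight zero. Near $x$, a generalized section supported in $\{y''=0\}$ is a finite sum of terms $u(y')\,\partial^\alpha\delta(y'')\,e$, with $e$ in our frame. Each such term is an eigenvector of $v$. Thus $v$ acts semisimply on the germs at $x$ of the elements of $\rho(W)$. Therefore $\rho(\nu(v)W)$ vanishes near $x$.

The space $\nu(v)W$ is $S$-stable. So the formula for $\tilde\xi$ shows that its elements vanish near $x$ in $M$. The union of their supports is thus an invariant subset of $X$ disjoint from $X^v$. By \eqref{fixed} it is empty. \proofend

\subsection{Extension across orbits of one dimension}

\begin{notation}
Put $R:=\Sym(\fa_\C)$ and $R_+:=\fa R$. We call an $R$-module \textbf{locally nilpotent} if each of its elements is killed by a power of $R_+$. We denote by $\F_X$ the largest locally nilpotent $R$-submodule of $\G_X^{\nil}$.
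\end{notation}

The elements of $\F_X$ are $S$-finite, and $\nu(v)=v$ on $\F_X$. If $Z$ is closed in $X$, then $\F_Z$ is the kernel of $\F_X\to\F_{X\setminus Z}$.

\begin{proposition}\label{layer}
Let $Z$ be closed in $X$, and suppose that all orbits in $Z$ have the same dimension. Then every $\xi\in\F_{X\setminus Z}$ killed by $R_+^k$ has an extension in $\F_X$ killed by $R_+^{k+1}$. If the stabilizers of the points of $Z$ are trivial, it has an extension in $\F_X$ killed by $R_+^k$.
\end{proposition}

We need two lemmas. The first one treats the case of constant $\fb(x)$.

\begin{lemma}\label{uniform}
Let $Z$ be closed in $X$. Suppose that $\dim\fs_x$ and $\fb(x)=\fb$ are constant on $Z$. Let $\fa'$ be a rational complement to $\fb$ in $\fa$, and put $R':=\Sym(\fa'_\C)$. Then
\begin{enumerate}
\item $\F_X\to\F_{X\setminus Z}$ is onto;
\item $\F_Z$ is injective in the category of locally nilpotent $R'$-modules.
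\end{enumerate}
\end{lemma}
\emph{Proof.} \emph{Step 1. The action of $\fb$ on $V:=\G_Z^{\nil}$ is locally finite, and $H^i(\fa',V)=0$ for $i>0$.}

Consider the $\fs$-modules that are acyclic over $\fn$ and whose $\nil$-part has these two properties. By lemma \ref{acyc} they form a class closed under extensions and increasing unions.

All stabilizers of points of $Z$ lie in $\exp(\fb)N$. Stratify $Z$ so that every stratum $Y$ has an equivariant Nash map $t:Y\to S/\exp(\fb)N=\exp(\fa')$, and so that $d\chi|_{\fn_y}$ vanishes either everywhere or nowhere on $Y$. By lemma \ref{devissage}, proposition \ref{unip} and \eqref{nilinv}, it is enough to check the two properties for the spaces $\G(Y,E')^N$, where $E'$ has the character $\chi$.

Local finiteness follows from lemma \ref{tangent}, applied to $\exp(\R v)\ltimes N$ for $v$ in a rational basis of $\fb$. Now let $u_1,\dots,u_p$ be a rational basis of $\fa'$. Apply lemma \ref{transversal} to the group $\exp(\R u_1+\dots+\R u_i)N$ and to the $i$-th coordinate of $t$. It shows that $u_i$ is surjective on the joint kernel of $u_1,\dots,u_{i-1}$ in $\G(Y,E')^N$. Hence the Koszul complex of $u_1,\dots,u_p$ is exact in positive degrees.

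\emph{Step 2. Proof of the lemma.}

Let $V^0\subset V$ be the generalized eigenspace of $\fb$ with eigenvalue $0$. By step 1 it is a direct summand of the $R$-module $V$, so $H^1(\fa',V^0)=0$. By induction on the dimension,
\begin{equation}\label{ext}
\operatorname{Ext}^1_{R'}(Q,V^0)=0
\end{equation}
for every finite-dimensional nilpotent $R'$-module $Q$. So a map to $\F_Z$ from a submodule of such a module $Q$ extends to a map $Q\to V^0$, whose image necessarily lies in $\F_Z$. By Zorn's lemma this proves (2).

Let $\xi\in\F_{X\setminus Z}$ be killed by $R_+^k$. By \eqref{ses}, proposition \ref{unip} and lemma \ref{acyc}, it has a lift $\eta\in\G_X^{\nil}$. Since $\fb^k\eta\subset V$, the vector $\eta$ is $\fb$-finite. Replace it by its component of generalized eigenvalue $0$ for $\fb$, which is still a lift. Then $r\mapsto r\eta$ maps $(R'_+)^k$ to $V^0$. By \eqref{ext} with $Q=R'/(R'_+)^k$, this map is $r\mapsto r\zeta$ for some $\zeta\in V^0$. Thus $\eta-\zeta\in\F_X$ is a lift of $\xi$. \proofend

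For a subspace $\fb\subset\fa$, we say that a locally nilpotent $R$-module has \textbf{type $\fb$} if it is killed by $\fb$ and is injective among locally nilpotent $R/\fb R$-modules. The second lemma says that the contributions of different values of $\fb(x)$ split off from each other. This is why their logarithms do not add up.

\begin{lemma}\label{split}
Let $Z$ be closed in $X$, and suppose that all orbits in $Z$ have the same dimension. Then $\F_X\to\F_{X\setminus Z}$ is onto, and $\F_Z$ is a finite direct sum of modules of types $\fb(x)$, $x\in Z$.
\end{lemma}
\emph{Proof.} We use induction on the number of values of $\fb(x)$ on $Z$. Let $\fb$ be a minimal value and put $Z':=\{x\in Z\mid\fb(x)=\fb\}$. By minimality, $Z\setminus Z'$ is the union of the sets $Z_{\fb'}$ over the other values $\fb'$. So $Z'$ is closed in $Z$, by proposition \ref{slice}. In the composition
$$\F_X\to\F_{X\setminus Z'}\to\F_{X\setminus Z},$$
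the first map is onto by lemma \ref{uniform} and the second by induction. Lemma \ref{uniform} also shows that
$$0\to\F_{Z'}\to\F_Z\to\F_{Z\setminus Z'}\to0$$
is exact.

The set $Z'$ is closed in the open subset $Z_\fb$ of $Z$. So $\F_{Z'}$ embeds in $\F_{Z_\fb}$, which is killed by $\fb$ by proposition \ref{slice}. Since $R/\fb R\cong R'$, lemma \ref{uniform} shows that $\F_{Z'}$ has type $\fb$. Therefore there is an $R$-linear retraction $\F_{Z_\fb}\to\F_{Z'}$. Its composition with the restriction $\F_Z\to\F_{Z_\fb}$ splits the sequence. It remains to apply the induction hypothesis to $Z\setminus Z'$. \proofend

\emph{Proof of proposition \ref{layer}.} By lemma \ref{split}, $\xi$ has a lift $\eta\in\F_X$. It is killed by $R_+^m$ for some $m>k$. Consider the map $R_+^k\to\F_Z$ given by $r\mapsto r\eta$. Let $\varphi:R_+^k\to J$ be its component in a summand $J$ of type $\fb$. Then $\varphi$ vanishes on
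$$\fb R_+^k+R_+^m=R_+^{k+1}\cap(\fb R+R_+^m).$$
So the restriction of $\varphi$ to $R_+^{k+1}$ descends to a submodule of $R/(\fb R+R_+^m)$. By injectivity there is $\zeta_J\in J$ with $\varphi(r)=r\zeta_J$ for all $r\in R_+^{k+1}$. The lift $\eta-\sum_J\zeta_J$ is killed by $R_+^{k+1}$.

If the stabilizers are trivial then $\fb=0$, and the same argument works with $R_+^k$ in place of $R_+^{k+1}$. \proofend

\subsection{Proof of theorem \ref{expthm}}\label{proofexp}

Decompose $\cU(\fs)\xi$ into generalized eigenspaces of $\fn$. They are $\fs$-submodules, and by Lie's theorem the corresponding characters $\psi$ of $\fn$ vanish on $[\fs,\fs]$. Decompose each of them into generalized eigenspaces of $\fa$. The components of $\xi$ have logarithmic degree at most $k$. So we may assume that $\xi$ is a generalized eigenvector of $\fn$ and of $\fa$, with characters $\psi$ and $\lambda$.

The pair $(\lambda,\psi)$ defines a character of the simply connected group $S$. We twist $E$ by its inverse. Now $\xi\in\F_{X\setminus Z}$ and $R_+^{k+1}\xi=0$.

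Put $d:=\dim S$ and $Z^e:=\{x\in Z\mid\dim\fs_x\ge e\}$. These sets are closed in $X$, with $Z^0=Z$ and $Z^{d+1}=\emptyset$. For $e=0,\dots,d$, we extend from $X\setminus Z^e$ to $X\setminus Z^{e+1}$ by proposition \ref{layer}. The step $e=0$ preserves the exponent of $R_+$, and each other step raises it by one. We obtain $\bar\xi\in\F_X$ killed by $R_+^{k+1+d}$. Since $\bar\xi\in\G_X^{\nil}$ for the twisted bundle, $\psi$ is the only character of $\fn$ that occurs in $\cU(\fs)\bar\xi$ for the original one. \proofend

\section{Extension for arbitrary Nash groups}\label{general}

In this section a Nash group $G$ acts on $M$, the set $X\subset M$ is invariant and locally closed, and $Z\subset X$ is invariant and closed in $X$. The results of the introduction are the case $X=M$, $Z=M\setminus U$.

\subsection{Amenable groups}

\begin{theorem}\label{amen}
Let $G$ be amenable. Every $G$-finite $\xi\in\G_{X\setminus Z}$ of logarithmic degree $k$ has a $G$-finite extension in $\G_X$ of logarithmic degree at most $k+d(G)$.
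\end{theorem}
\emph{Proof.} Write $G=K\ltimes S$ as in proposition \ref{structure}. Let $\bar\xi$ be the $S$-finite extension given by theorem \ref{expthm}, and put $W:=\cU(\fs)\bar\xi$.

We claim that the identity component $G^0$ fixes every character $\mu$ of $\fs$ occurring in $W$. The characters of $\fn$ occurring in the span of $G\xi$ form a finite $G$-stable set, so $G^0$ fixes $\mu|_\fn$. The group $G$ acts on $\fs/\fn$ by rational matrices, so $G^0$ acts trivially there. Since $gAg^{-1}$ is $N$-conjugate to $A$, for every $g\in G^0$ there is $n\in N$ with $\Ad(g)|_\fa=\Ad(n)|_\fa$. This proves the claim.

Thus the $G$-conjugates of these characters form a finite set. Put
$$J:=\bigcap_{g\in G}\Ad(g)\operatorname{Ann}(W)\subset\cU(\fs).$$
This ideal contains a power of the intersection of the kernels of these finitely many characters, so it has finite codimension. Hence $\cU(\fs)/J$ embeds in a finite sum of $G$-conjugates of $W$. So every vector killed by $J$ is $S$-finite, of logarithmic degree at most $k+d(G)$.

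The vectors of $\G_X$ killed by $J$ form a closed $G$-stable subspace. Let $e$ be the $K$-finite function on $K$ whose action is the projection onto the $K$-types occurring in the span of $K\xi$. Then $\int_Ke(g)\,g\bar\xi\,dg$ extends $\xi$, is $K$-finite and is killed by $J$. Since $G=SK$, it is $G$-finite. \proofend

\subsection{Principal series}

Let $P\subset G$ be the stabilizer of a minimal parabolic subalgebra of $\fg/\rad\fg$. It is an amenable Nash subgroup, and $G/P$ is compact. For a finite-dimensional representation $W$ of $P$, the \textbf{principal series} representation $I(W)$ is the space of smooth sections of $(G\times_PW)\otimes D_{G/P}$. The functor $I$ is exact.

We will use Frobenius reciprocity in the form
\begin{equation}\label{frob}
\operatorname{Hom}_G(I(W),V^*)=\operatorname{Hom}_P(W,V^*),
\end{equation}
where $V$ is a smooth Fr\'echet representation and all maps are continuous. Indeed, an element of the left side is an equivariant map from $V$ to generalized sections of $G\times_PW^*$. Since $V$ is smooth, it takes values in smooth sections, and we evaluate them at the base point. The identification \eqref{frob} is natural in $W$ and $V$. It applies to $V^*=\G_X$, which is dual to a quotient of a Schwartz space.

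\begin{theorem}\label{series}
For every continuous equivariant map $I(W)\to\G_{X\setminus Z}$ there is a surjection $W'\to W$ of finite-dimensional representations of $P$ such that the composition $I(W')\to\G_{X\setminus Z}$ lifts to a continuous equivariant map $I(W')\to\G_X$.
\end{theorem}
\emph{Proof.} Let $\iota:W\to\G_{X\setminus Z}$ be the corresponding $P$-map. By theorem \ref{amen} there is a finite-dimensional $P$-stable subspace $W''\subset\G_X$ that restricts onto $\iota(W)$. Let $W'$ be the fiber product of $W$ and $W''$ over $\iota(W)$, and apply \eqref{frob} to the projection $W'\to W''\subset\G_X$. \proofend

\subsection{Eigenvectors of the center}

In this subsection $G$ is connected and reductive, that is, it has a completely reducible Nash representation with finite kernel. Then $P=K_PAN$ with $K_P$ compact, and $d(P)=d(G)$. Let $w$ be the order of the Weyl group of $\fg_\C$, and let $\fm\subset\cZ(\fg)$ be a maximal ideal.

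\begin{theorem}\label{center}
Let $l\ge1$ and $l':=w^3l+w\,d(G)$. Every $\xi\in\G_{X\setminus Z}$ killed by $\fm^l$ has an extension in $\G_X$ killed by $\fm^{l'}$.
\end{theorem}

We will use three known facts.
\begin{itemize}
\item The representations $\Sc(M,E)$ have moderate growth \cite{dCl,CS}. So the algebra $\Sc(G)$ of Schwartz measures acts on them and on their duals.
\item A smooth Fr\'echet representation of moderate growth of a connected reductive group, which is admissible and is killed by an ideal of finite codimension in $\cZ(\fg)$, is a quotient of a principal series representation. This is Casselman's subrepresentation theorem for the contragredient, combined with the Casselman--Wallach theorem \cite{Cas}, \cite[Chapters 4 and 11]{Wal}.
\item The Schwartz space of a product is the completed tensor product of the Schwartz spaces of the factors \cite{AG2}.
\end{itemize}

We also need the following lemma, proved in subsection \ref{appcenter}.

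\begin{lemma}\label{compare}
Let $\eta$ be a $P$-finite generalized Schwartz section on a Nash $G$-manifold. Then $\eta$ is $\cZ(\fg)$-finite. If $\fm^l\eta=0$, then $\eta$ has logarithmic degree less than $w^2l$. If $\eta$ is killed by some power of $\fm$ and has logarithmic degree less than $k$, then $\fm^{wk}\eta=0$.
\end{lemma}

\emph{Proof of theorem \ref{center}.}

\emph{Step 1. Reduction to $P$-finite sections.} Let $B$ be the quotient of $\Sc(G)$ by the closure of $\fm^l\Sc(G)$. The map $f\mapsto f\xi$ defines a continuous map $\Phi:B\to\G_{X\setminus Z}$, equivariant for left translations.

The space $B$ is a smooth representation of $G\times G$ of moderate growth, and $\cZ(\fg)\otimes\cZ(\fg)$ acts on it through a finite-dimensional quotient. It is admissible. Indeed, by a theorem of Harish-Chandra, the distributions on $G$ with prescribed left and right $K$-types that are killed by a given ideal of finite codimension in $\cZ(\fg)$ form a finite-dimensional space. So $B$ is a quotient of a principal series representation of $G\times G$.

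Every finite-dimensional representation of $P\times P$ is a quotient of an exterior tensor product $W_1\boxtimes W_2$. Hence $B$ is a quotient of some $I(W_1)\hot I(W_2)$. We now forget the second copy of $G$. Let $Y$ be the compact Nash manifold $G/P$ with the \emph{trivial} action. Every vector bundle on $Y$ is a quotient of a sum of copies of $D_Y$. So we obtain a $G$-equivariant surjection
$$\sigma:I(W)\hot C^\infty(Y,D_Y)\to B,$$
where $W$ is a multiple of $W_1$. The map $\Phi\sigma$ is the same as a $G$-map $I(W)\to\G_{(X\setminus Z)\times Y}$, where the ambient manifold is $M\times Y$. By \eqref{frob} it corresponds to a $P$-map $\iota:W\to\G_{(X\setminus Z)\times Y}$. By naturality, $\fm^l\iota(W)=0$.

\emph{Step 2. Extension of the image of $\Phi$.} By lemma \ref{compare} and theorem \ref{amen}, each element of $\iota(W)$ has a $P$-finite extension $\eta\in\G_{X\times Y}$ of logarithmic degree less than $w^2l+d(G)$. Since $\eta$ is $\cZ(\fg)$-finite, there is $z\in1+\fm^l$ such that $z\eta$ is killed by a power of $\fm$. The vector $z\eta$ is again a $P$-finite extension, with the same bound on the degree. By lemma \ref{compare} it is killed by $\fm^{l'}$.

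Use these extensions to construct $W'$ as in the proof of theorem \ref{series}, and put $\Pi:=I(W')\hot C^\infty(Y,D_Y)$. We get a continuous surjection $\sigma':\Pi\to B$ and a continuous map $\Psi:\Pi\to\G_X$ such that
$$\fm^{l'}\Psi(u)=0,\qquad\Psi(u)|_{X\setminus Z}=\Phi\sigma'(u)\qquad\text{for all }u\in\Pi.$$

\emph{Step 3. Extension of $\xi$.} A separately continuous bilinear form on Fr\'echet spaces is continuous. So there are continuous seminorms $p$ on $\Pi$ and $q$ on the space of test sections with $|\langle\Psi(u),\phi\rangle|\le p(u)q(\phi)$. Fix a relatively compact open neighborhood $\Omega$ of $1$ in $G$. By the open mapping theorem, the quotient seminorm of $p$ on $B$ is continuous. So on the image of $C_c^\infty(\Omega)$ it is bounded by a multiple of the $C^m$-norm, for some $m$.

Let $f\in C_c^m(\Omega)$. Write $f=\sum f_i$ with $f_i\in C_c^\infty(\Omega)$ and $\sum\|f_i\|_{C^m}<\infty$. Choose lifts $u_i\in\Pi$ of the classes of the $f_i$ with $\sum p(u_i)<\infty$. Then $\sum\Psi(u_i)$ converges in $\G_X$ to an extension of $f\xi$ killed by $\fm^{l'}$.

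Finally, the delta measure at $1$ is a finite sum $\sum D_jh_j$ with $D_j\in\cU(\fg)$ and $h_j\in C_c^m(\Omega)$. Thus $\xi=\sum D_j(h_j\xi)$. Replacing each $h_j\xi$ by its extension gives the required extension of $\xi$. \proofend

\subsection{Sharpness}

\begin{theorem}\label{converse}
Suppose that $G$ is not amenable. Then there are a Nash $G$-manifold $M$, an invariant open subset $U$ and a $G$-invariant element of $\G(U,D_U)$ that has no $G$-finite extension to $M$.
\end{theorem}
\emph{Proof.} Let $H$ be the group of inner automorphisms of $\fg/\rad\fg$. It is a connected non-compact semisimple quotient of $G^0$. Let $Y$ be the compact Nash $G$-manifold of minimal parabolic subalgebras of $\fg/\rad\fg$. It has no non-zero $H$-invariant density, and a maximal compact subgroup $K_H\subset H$ acts on it transitively. Fix a positive $K_H$-invariant density $dy$ and write $g\,dy=c_g\,dy$.

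Let $M$ be the total space of $D_Y^*$, and let $t$ be the fiber coordinate given by pairing with $dy$. Then $gt=c_gt$, and hence
$$g\,(t_+^\lambda\,dt\,dy)=c_g^{\lambda+2}\,t_+^\lambda\,dt\,dy .$$
So $\xi:=t_+^{-2}dt\,dy$ is invariant on $U:=\{t\ne0\}$. The residue of $t_+^\lambda$ at $\lambda=-2$ is $-\delta'(t)$. Therefore the constant term $\xi_0$ of the Laurent series of $t_+^\lambda\,dt\,dy$ at $-2$ is an extension of $\xi$ with
$$g\xi_0=\xi_0-\log c_g\cdot\delta'(t)\,dt\,dy .$$

Suppose that $\xi$ has a $G$-finite extension. By complete reducibility it has an $H$-invariant one. Write it as $\xi_0+\sum_ju_j(y)\delta^{(j)}(t)\,dt\,dy$, where the $u_j$ are generalized functions on $Y$. An element $g$ acts on the $j$-th term by $u_j\mapsto c_g^{1-j}gu_j$. Hence $gu_1-u_1=\log c_g$ for all $g\in H$. Taking $g\in K_H$, we see that $u_1$ is constant. So $c_g=1$ for all $g\in H$, a contradiction. \proofend

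\begin{example}\label{extorus}\rm
\emph{The bound $d(G)$ is attained.} Let $G=\R_{>0}^d$ act on $\R^d$ coordinatewise, and let $\xi=|x_1\cdots x_d|^{-1}$ on $U=\{x_1\cdots x_d\ne0\}$. It has logarithmic degree $0$. Let $\nu_i$ be the nilpotent part of the $i$-th Euler field. The product $\xi_0$ of the finite parts of the functions $|x_i|^{-1}$ is a $G$-finite extension, and $\nu_1\cdots\nu_d\,\xi_0$ is a non-zero multiple of $\delta$.

Any other $G$-finite extension is $\xi_0+\eta$, where $\eta$ is $G$-finite and supported in the union of the hyperplanes $\{x_i=0\}$. The $i$-th Euler field acts semisimply on generalized functions supported in $\{x_i=0\}$. So $\nu_1\eta$ is supported in the union of the hyperplanes with $i\ge2$, and by induction $\nu_1\cdots\nu_d\,\eta=0$. Thus every $G$-finite extension has logarithmic degree at least $d$.
\end{example}

\begin{example}\label{exaxb}\rm
\emph{The unipotent radical contributes.} Let $G$ be the group of maps $x\mapsto ax+b$ with $a>0$, so that $\dim A=1$ and $d(G)=2$. Let it act on $M=\mathbb P^1(\R)\times\R$ by $(x,t)\mapsto(ax+b,at)$. Let $E$ be the pullback of the bundle of half-densities on $\mathbb P^1(\R)$. Write $\nu=\nu(v)$ for a generator $v$ of $\fa$.

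Let $f$ be the finite part of $|dx|^{1/2}=|y|^{-1}|dy|^{1/2}$, where $y=1/x$. It is $G$-finite, with $\nu f\ne0$ and $\nu^2f=0$. Let $h$ be the finite part of $|t|^{-1}\log|t|$, so that $\nu^2h=c\,\delta$ with $c\ne0$. Put $\xi_0:=f\otimes\nu h-\nu f\otimes h$. Then $\nu\xi_0=c\,f\otimes\delta$. So $\xi_0$ has logarithmic degree $0$ on $U=\{t\ne0\}$, while $\nu^2\xi_0\ne0$.

The complement of $U$ consists of two orbits, and $\fb(x)=\fa$ on both. By proposition \ref{slice}, $\nu^2$ kills every $G$-finite section supported there. Hence every $G$-finite extension of $\xi_0|_U$ has logarithmic degree at least $2$.
\end{example}

\begin{example}\label{exunip}\rm
\emph{There is no bound in the unipotent directions.} Let $\R$ act on $\R^2$ by the flow of $v=y\partial_x$. For $k\ge1$, the generalized function $\xi_0=\mathbf 1_{x>0}\,\delta^{(k)}(y)$ is invariant outside the origin, and $v^k\xi_0$ is a non-zero multiple of $\delta^{(k-1)}(x)\delta(y)$. If $\eta$ is supported at the origin, then $v^k\eta$ involves $\delta^{(i)}(x)$ only for $i\ge k$. So $v^k$ kills no extension of $\xi_0|_{\R^2\setminus\{0\}}$.
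\end{example}

\appendix
\section{Appendix}

\subsection{Amenable Nash groups}\label{appstructure}

We prove proposition \ref{structure}. The radical $G_r$ of $G^0$ is the identity component of the kernel of the action on $\fg/\rad\fg$, so it is a Nash subgroup. By \cite[Propositions 2.1 and 2.2]{CP}, $G_r$ has a largest normal torsion-free semi-algebraic subgroup $S$, and $G_r/S$ is compact. Hence $S$ is normal in $G$, and $G/S$ is compact by amenability.

A torsion-free Lie group with finitely many components is contractible. So $S$ is connected, and a maximal compact subgroup $K$ maps onto $G/S$. Clearly $K\cap S=1$. It remains to prove that $S$ is exponential.

By \cite[Theorem A]{HP}, there is a local Nash isomorphism from $S$ to $\mathbf H(\R)$, for some connected real algebraic group $\mathbf H$. Since $S$ is simply connected, it extends to a covering homomorphism $f:S\to\mathbf H(\R)^0$, which is Nash near every point. The variety $\mathbf H$ is quasi-projective, so $\mathbf H(\R)$ embeds in some $\R^n$ by regular functions \cite[Theorem 3.4.4]{BCR}. On a connected Nash chart of $S$, the coordinates of $f$ are analytic and satisfy polynomial equations. Hence they are Nash \cite[Proposition 8.1.8]{BCR}. So the kernel of $f$ is discrete and semi-algebraic. It is therefore finite, and thus trivial.

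By Chevalley's theorem, $\mathbf H$ is an extension of an abelian variety $\mathbf B$ by a linear group. The group $S$ maps onto the compact torus $\mathbf B(\R)^0$. The kernel is a torsion-free Nash subgroup, so it is connected. Hence this torus is simply connected, and $\mathbf B$ is trivial. Thus $S$ is a linear Nash group with no non-trivial compact subgroup. Such a group is exponential \cite[\S1]{Sun}. \proofend

\subsection{Linearization at a fixed point}

The proof of the next lemma is H.~Cartan's averaging argument.

\begin{lemma}\label{linear}
Let $\R_{>0}$ act on a Nash manifold with a twisted Nash bundle $E$. Let $v$ be the generator of the action and $x$ a fixed point. Then near $x$ there are analytic coordinates centered at $x$, and a smooth frame of $E$, consisting of eigenvectors of $v$.
\end{lemma}
\emph{Proof.} An eigenframe of $\Lambda_i$ gives an eigenframe of $|\Lambda_i|^{s_i}$, so we may assume that $E$ is Nash. The jets of a given order at $x$, of functions or of sections of $E$, form Nash representations. So $v$ acts on them diagonalizably. After replacing $v$ by an integer multiple, we may assume that its eigenvalues on $T_xM$ and $E_x$ are integers. Then the same holds on all jets.

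Nash maps are analytic, so $v$ extends holomorphically to complexifications of $M$ and $E$ near $x$. Since $v$ vanishes at $x$, its flow is defined on a neighborhood of $x$ for all complex times of modulus at most $2\pi$. The flow at time $2\pi i$ acts trivially on all jets, so it is the identity near $x$. Therefore, for an analytic germ $f$ of a function or of a section, and for an integer $k$, the germ
$$f_k:=\frac1{2\pi}\int_0^{2\pi}e^{-ik\theta}\exp(i\theta v)f\,d\theta$$
satisfies $vf_k=kf_k$. The jets of $f_k$ are the components of weight $k$ of the jets of $f$. In particular $f_k$ is real if $f$ is. We apply this to coordinates whose differentials at $x$ are eigenvectors, and to a frame whose values at $x$ are eigenvectors. \proofend

\subsection{The center and the logarithmic degree}\label{appcenter}

We prove lemma \ref{compare}. Put $\fl:=\fk_P\oplus\fa$. On $\fn$-invariant vectors, $\cZ(\fg)$ acts through the Harish-Chandra homomorphism
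$$\gamma:\cZ(\fg)\to\cZ(\fl)=\cZ(\fk_P)\otimes\Sym(\fa_\C).$$
By Chevalley's theorem on invariants of Weyl groups, the algebra $C:=\cZ(\fl)/\gamma(\fm)\cZ(\fl)$ has dimension at most $w$.

The $\fg$-module $V$ generated by $P\eta$ is a sum of finite-dimensional representations of $P$. So $\fn=[\fa,\fn]$ acts on it locally nilpotently, and $\cZ(\fk_P)$ acts semisimply. The operators $\nu(v)$ commute with $\fg$, since $\operatorname{ad}v$ is semisimple. The $\fn$-adic filtration of the span of $P\eta$ gives a finite filtration of $V$, whose factors are generated by finite-dimensional $\fl$-stable spaces of $\fn$-invariants. Hence $\eta$ is $\cZ(\fg)$-finite.

Suppose now that a power of $\fm$ kills $\eta$, and hence $V$. The generalized $\fa$-weights of $\fn$-invariant vectors, in any quotient of $V$, come from the maximal ideals of $C$. List the weights given by these ideals as $\lambda_1,\dots,\lambda_p$, where $p\le w$, in non-increasing order of $\operatorname{Re}\lambda_i(h)$. Here $h\in\fa$ is positive on the roots of $\fn$. Let $V^i$ be the submodule generated by the generalized weight spaces of $\lambda_1,\dots,\lambda_i$, and put $V^0:=0$.

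The generalized $\lambda_i$-weight space $T_i$ of $V/V^{i-1}$ is killed by $\fn$. Otherwise, applying $\fn$ repeatedly, we would get a non-zero $\fn$-invariant vector of generalized weight $\lambda_j$ with $j<i$, and this quotient has none. Similarly, $V/V^p$ has no non-zero $\fn$-invariants, so it is zero. Thus $V$ has a filtration of length at most $w$ whose factors are generated by the spaces $T_i$.

Consider a generalized eigenspace of $\cZ(\fl)$ in $T_i$, with maximal ideal $\fq$. Since $\cZ(\fk_P)$ acts on it by scalars, $\fq$ acts as the ideal generated by the operators $\nu(v)$. Since $\dim C\le w$, after localization at $\fq$ we have
$$\fq^w\subset\gamma(\fm)\cZ(\fl)\subset\fq .$$
So if $\fm^l$ kills $V$, then all products of $wl$ operators $\nu(v)$ kill $T_i$, and hence kill $V^i/V^{i-1}$. If all products of $k$ operators $\nu(v)$ kill $V$, then $\fm^k$ kills $T_i$, and hence kills $V^i/V^{i-1}$. There are at most $w$ factors, so both assertions follow. \proofend

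\end{document}
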